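\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ba}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{A telescoping proof of the recurrence formulas\\
for Macdonald polynomials of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the $n$ recurrence formulas of Lassalle and
Schlosser for Macdonald polynomials of type $A_n$. After one application
of the Pieri formula, each unwanted coefficient is a determinant of
simple sums. This determinant vanishes because a linear combination of
its columns telescopes.
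\end{abstract}

\section{Introduction}

Macdonald's Pieri formula~\cite[Chapter VI]{Ma} expands the product of
two of his polynomials, one of them being indexed by a single row. The
converse problem is to recover a Macdonald polynomial from such
products. It was solved for two rows by Jing and J\'ozefiak~\cite{JJ},
for three rows by Lassalle~\cite{La1}, and for any number of rows by
Lassalle and Schlosser~\cite{LS1}.

In~\cite{LS2} the last two authors showed that the root system $A_n$
admits $n$ such expansions. For a dominant weight
$\la=\sum_{i=1}^n\la_i\om_i$ and any $1\le k\le n$, they obtained
\begin{equation}\label{intro}
P_\la=\sum_{\ta\in\mathbb{N}^{n-1},\ |\ta|\le\la_k}
C_\ta\,P_{(\la_k-|\ta|)\om_1}\,P_{\la(\ta)},
\end{equation}
where the $\om_k$-component of each weight $\la(\ta)$ is zero, and
$C_\ta$ is an explicit product times a determinant of order $n-1$.

Their proof has three stages. A multidimensional matrix is inverted
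in~\cite{LS1}, by an extension of Krattenthaler's operator
method~\cite{Kr} involving adjoint systems and Cramer's rule for
operators. This inverse pair is then specialized and rescaled. Finally
one of the two matrices is identified with the Pieri matrix.
Lassalle~\cite{La2} gave another proof, for $k=n$ only. It characterizes
the coefficients by a recurrence and a double induction, and checks this
recurrence by means of the kernel identity for Macdonald operators.

The aim of this paper is to derive \eqref{intro}, for all $k$, from the
Pieri formula alone. We use no matrix inverse, no operator, no
hypergeometric summation and no induction. We also prove that $C_\ta=0$
when $\la(\ta)$ is not dominant, which is stated without proof
in~\cite{LS2}.

The argument runs as follows. Expand the right-hand side of
\eqref{intro} and collect the coefficient of one Macdonald polynomial.
The index $\ta$ then ranges over a box, and the product part of the
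summand splits into functions of the separate $\ta_i$. So the sum may be
taken inside the determinant, which becomes $\det[L_i(z^{n-j})]$ for
some linear forms $L_i$ on polynomials. Each $L_i$ annihilates two
polynomials $U$ and $W$, the first term by term and the second by
telescoping. Unless we are collecting $P_\la$, their difference is a
non-zero combination of $z,\ldots,z^{n-1}$, and the determinant is zero.

Some ingredients are borrowed. The form of $C_\ta$ is taken
from~\cite{LS2}. First order recurrences in each index, written with a
polynomial whose roots have a fixed product, are the starting point of
the operator method in~\cite{LS1}. Summing a determinant row by row is a
classical device, used for multiple $q$-series in~\cite{GK}. Other
multidimensional inversions have been verified directly, by induction
and interpolation, by Rosengren and Schlosser~\cite{RS}. What is new
here, as far as we know, is the linear relation given by $W-U$.

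Section~\ref{secmacd} fixes the notation. In Section~\ref{secpieri} we
recall the Pieri formula and study its coefficient as a function of the
smaller partition. The recurrence formula is stated and proved in
Section~\ref{secrec}. Section~\ref{secex} illustrates the proof for
$A_2$ and $A_3$, and Section~\ref{secfin} returns to symmetric
functions.

\section{Macdonald polynomials of type $A$}
\label{secmacd}

Our reference is~\cite[Chapter VI]{Ma}. All partitions are written with
$n+1$ parts, zeros being allowed. We denote by $\cP_\ka$ the monic
Macdonald polynomial in $x_1,\ldots,x_{n+1}$ indexed by the partition
$\ka$.

The weight lattice of $A_n$ is generated by $\ep_1,\ldots,\ep_{n+1}$,
with the relation $\sum_s\ep_s=0$. The fundamental weights are
$\om_i=\ep_1+\cdots+\ep_i$. A partition $\ka$ determines the dominant
weight $\sum_s\ka_s\ep_s$. The Macdonald polynomial $P$ of this weight
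is the restriction of $\cP_\ka$ to $x_1\cdots x_{n+1}=1$.

The identities to be proved have coefficients in $\mathbb{Q}(q,t)$. We
may therefore take for $q,t$ two algebraically independent real numbers
in $(0,1)$. For $a\in\mathbb{N}\cup\{\infty\}$, where
$\mathbb{N}=\{0,1,\ldots\}$, we write
\[(y)_a=\prod_{0\le l<a}(1-q^ly),\qquad
f(y)=\frac{(ty)_\infty}{(qy)_\infty}.\]
The function $f$ is finite and positive on $(0,1]$, and all its
arguments below lie in this interval. We shall use the two elementary
rules
\begin{equation}\label{rules}
\frac{f(y)}{f(q^ay)}=\frac{(ty)_a}{(qy)_a},\qquad\qquad
\frac{(x)_a}{(y)_a}=\Big(\frac xy\Big)^a\,
\frac{(q^{1-a}/x)_a}{(q^{1-a}/y)_a}.
\end{equation}
The second one is obtained by reversing the order of the factors.

\section{Pieri formula}
\label{secpieri}

We write $\ka\succ\nu$ when
$\ka_1\ge\nu_1\ge\ka_2\ge\cdots\ge\ka_{n+1}\ge\nu_{n+1}$. The only
result that we quote is the following
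\cite[p.~340, (6.24)(i) and p.~342, Example~2(a)]{Ma}.

\begin{Theorem}[Macdonald]\label{pieri}
For any partition $\nu$ and $d\in\mathbb{N}$ we have
\[\cP_{(d)}\,\cP_\nu=\frac{(q)_d}{(t)_d}
\sum_{\ka\succ\nu,\ |\ka|=|\nu|+d}\varphi_{\ka/\nu}\,\cP_\ka,\]
where, with $\ka_{n+2}=\nu_{n+2}=0$,
\[\varphi_{\ka/\nu}=\prod_{1\le i\le j\le n+1}
\frac{f(q^{\ka_i-\ka_j}t^{j-i})}{f(q^{\ka_i-\nu_j}t^{j-i})}\,
\frac{f(q^{\nu_i-\nu_{j+1}}t^{j-i})}{f(q^{\nu_i-\ka_{j+1}}t^{j-i})}.\]
\end{Theorem}

\noindent
(In~\cite{Ma} the index $j$ stops at the length of $\ka$. The further
factors are equal to $1$.)

\smallskip
Let us fix a dominant weight $\la=\sum_{i=1}^n\la_i\om_i$ and an integer
$1\le k\le n$, and put $r=\la_k$. Let $\si$ be the partition with parts
$\si_s=\sum_{j=s}^n\la_j$. Let $\mu$ be obtained from $\si$ by
subtracting $r$ from $\si_k$, so that $\mu_k=\mu_{k+1}=\si_{k+1}$. We
need the two sets of rows
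\[J=\{1,\ldots,n+1\}\setminus\{k+1\},\qquad I=J\setminus\{k\},\]
which have $n$ and $n-1$ elements. For $i\in I$ let $m_i$ be the number
of $s\in J$ with $s\le i$.

Given $\ta\in\mathbb{N}^I$, we write $|\ta|=\sum_i\ta_i$ and
$\nu=\mu+\ta$, rows $k$ and $k+1$ being unchanged. The sequences $\si$,
$\nu$ and a further partition $\ka$ are encoded by
\[u_s=q^{\si_s-\si_k}t^{k-s-1},\qquad
v_s=q^{\nu_s-\si_k}t^{k-s-1},\qquad
w_s=q^{\ka_s-\si_k}t^{k-s-1},\]
for $1\le s\le n+1$. With $u_0=u_{k+1}=q^{-r}t^{-2}$ we have
\[v_i=q^{\ta_i}u_i\quad(i\in I),\qquad u_k=1/t,\qquad
v_k=tu_0,\qquad v_{k+1}=u_0.\]
In this notation the Pieri coefficient reads
\begin{equation}\label{phi}
\varphi_{\ka/\nu}=\prod_{1\le i\le j\le n+1}\frac{f(w_i/w_j)}{f(w_i/v_j)}
\prod_{1\le i<j\le n+1}\frac{f(v_i/tv_j)}{f(v_i/tw_j)}.
\end{equation}
The polynomials announced in the Introduction are
\[U(z)=\prod_{s\in J}(1-z/u_s),\qquad W(z)=\prod_{s\in J}(1-z/w_s).\]
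Finally, when $\nu$ is a partition, we set
\[\Phi(\ta)=\prod_{\substack{i,j\in I\\ i<j}}f(v_i/tv_j)\;
\prod_{i<k}f(v_i/t^2u_0)\prod_{i>k+1}f(u_0/tv_i).\]
The sign $\doteq$ will mean equality up to a factor independent of
$\ta$.

\begin{Lemma}\label{lemG}
Fix a partition $\ka$, and assume that the set $\Theta$ of those
$\ta\in\mathbb{N}^I$ with $\ka\succ\mu+\ta$ is not empty. Then
$\ka_{k+1}=\si_{k+1}$, and $\Theta$ is the box
\[a_i\le\ta_i\le b_i\quad(i\in I),\qquad
a_i=\max(0,\ka_{i+1}-\si_i),\quad b_i=\ka_i-\si_i.\]
On this box we have
$\varphi_{\ka/\nu}\doteq\Phi(\ta)\prod_{i\in I}G_i(\ta_i)$,
for some functions $G_i$ satisfying
\begin{equation}\label{recG}
G_i(a)\,W(q^au_i/t)=(q/t)^{m_i}\,G_i(a-1)\,W(q^{a-1}u_i)
\qquad(a_i<a\le b_i).
\end{equation}
\end{Lemma}

\begin{proof}
The relation $\ka\succ\nu$ means $\ka_{s+1}\le\nu_s\le\ka_s$ for all
$s$. For $s\in I$ this gives the box. For $s=k,k+1$ it does not involve
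$\ta$, and forces $\ka_{k+1}=\si_{k+1}$, that is $w_{k+1}=u_0$.

Hence in \eqref{phi} the factor $f(v_i/tv_{k+1})$ cancels
$f(v_i/tw_{k+1})$ for $i<k$, and $f(v_k/tv_i)$ cancels $f(w_{k+1}/v_i)$
for $i>k+1$. The remaining factors which depend on $\ta$ are $\Phi(\ta)$
and the $G_i(\ta_i)$ defined by
\[\frac1{G_i(a)}=\prod_{s\in J,\ s\le i}f(w_s/z)
\prod_{s\in J,\ s>i}f(z/tw_s),\qquad z=q^au_i.\]
Since $f(y)/f(qy)=(1-ty)/(1-qy)$, we have
\[\frac{f(qw_s/z)}{f(w_s/z)}=\frac qt\,\frac{1-z/qw_s}{1-z/tw_s},\qquad
\frac{f(z/qtw_s)}{f(z/tw_s)}=\frac{1-z/qw_s}{1-z/tw_s}.\]
Taking the product over $s\in J$ yields \eqref{recG}.
\end{proof}

\section{The recurrence formula}
\label{secrec}

For $\ta\in\mathbb{N}^I$ we define
\begin{equation}\label{defC}
C_\ta=\frac{c_\ta}{\Delta(v)}\,
\det_{i\in I,\ 1\le j\le n-1}\Bigg[v_i^{n-j-1}
\Bigg(1-t^{j-1}\frac{1-tv_i}{1-v_i}
\prod_{s\in I}\frac{v_i-u_s}{v_i-tu_s}\Bigg)\Bigg],
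\end{equation}
with $\Delta(v)=\prod_{i,j\in I,\,i<j}(v_i-v_j)$ and
\begin{multline*}
c_\ta=c_0\,q^{|\ta|}\,\frac{(t^2u_0)_{|\ta|}}{(qtu_0)_{|\ta|}}\,
\prod_{i\in I}\frac{(q/t)_{\ta_i}}{(q)_{\ta_i}}\,
\frac{(qu_i)_{\ta_i}}{(qtu_i)_{\ta_i}}\,
\prod_{\substack{i,j\in I\\ i<j}}
\frac{(qv_i/tv_j)_{\ta_j}}{(qv_i/v_j)_{\ta_j}}\,
\frac{(tu_i/v_j)_{\ta_j}}{(u_i/v_j)_{\ta_j}}\\
\times\prod_{i<k}\frac{(u_i/tu_0)_{\ta_i}}{(qu_i/t^2u_0)_{\ta_i}}\,
\prod_{i>k+1}\frac{(tu_i/u_0)_{\ta_i}}{(qu_i/u_0)_{\ta_i}},
\end{multline*}
\[c_0=\prod_{i<k}\frac{(qtu_0/u_i)_r}{(t^2u_0/u_i)_r}\,
\frac{(tu_0/u_i)_r}{(qu_0/u_i)_r}.\]
This is the coefficient $C_\ta(u_0,\ldots,u_{n-1};k,r)$ of~\cite{LS2},
except that our indices $k+2,\ldots,n+1$ are there renumbered
$k,\ldots,n-1$. As in that paper, it is a rational function of the
$u_i$, which is then specialized. Thus when $\ta_i=0$ the factor
$v_i-u_i$ removes the second term in row $i$.

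Since $u_k=1/t$, the $(i,j)$ entry of the determinant is
\begin{equation}\label{entry}
v_i^{-1}\Big(v_i^{n-j}-R_i(\ta_i)\,(v_i/t)^{n-j}\Big),
\end{equation}
where
\[R_i(0)=0,\qquad R_i(a)=\frac{U(q^au_i)}{U(q^au_i/t)}\quad(a\ge1).\]

No denominator vanishes. Indeed $q^at^b=1$ only for $a=b=0$. The factors
of the denominators which are free of $t$ are those of $(q)_{\ta_i}$,
those of $(q^{1+r+\la_{k-1}})_{\ta_{k-1}}$ and $(q^{-r-\la_{k-1}})_r$,
and the factor $1-q^{a+\la_i}$ of $U(q^au_i/t)$. None of them is zero.

We can now state the main result of~\cite{LS2}, which is Theorem~4.2
there.

\begin{Theorem}[Lassalle and Schlosser]\label{main}
Let $\la$ be a dominant weight, $1\le k\le n$ and $r=\la_k$. For
$\ta\in\mathbb{N}^I$ put $\la(\ta)=\la-r\ep_k+\sum_{i\in I}\ta_i\ep_i$.
Then $C_\ta=0$ unless $\la(\ta)$ is dominant, and we have
\[P_\la=\sum_{\ta\in\mathbb{N}^I,\ |\ta|\le r}
C_\ta\,P_{(r-|\ta|)\om_1}\,P_{\la(\ta)}.\]
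\end{Theorem}

\noindent\textit{Remark.} Theorem~4.1 of~\cite{LS2} is the same
statement, written in terms of the weight $\la-r\ep_k$.

\smallskip
We first observe that the product part of $C_\ta$ compensates the factor
$\Phi(\ta)$ of Lemma~\ref{lemG}. For $i\in I$ define
\[H_i(a)=(t/q)^{m_ia}\prod_{s\in J}\frac{(qu_i/tu_s)_a}{(qu_i/u_s)_a}.\]
It is immediate that
\begin{equation}\label{recH}
H_i(a)\,R_i(a)=(t/q)^{m_i}\,H_i(a-1)\qquad(a\ge1).
\end{equation}

\begin{Lemma}\label{lemH}
If $|\ta|\le r$ and $\mu+\ta$ is a partition, we have
\[\frac{(q)_{r-|\ta|}}{(t)_{r-|\ta|}}\,
\frac{c_\ta\,\Phi(\ta)}{\Delta(v)\prod_{i\in I}v_i}
\doteq\prod_{i\in I}H_i(\ta_i).\]
\end{Lemma}

\begin{proof}
Write $\ba_{is}=(qu_i/tu_s)_{\ta_i}/(qu_i/u_s)_{\ta_i}$. The first
product in $c_\ta$ is $\prod_{i\in I}\ba_{ii}\ba_{ik}$. For $i<j$ in
$I$, the definition of $f$ and the second rule \eqref{rules} give
respectively
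\begin{align*}
\frac{(qv_i/tv_j)_{\ta_j}}{(qv_i/v_j)_{\ta_j}}\,
\frac{f(v_i/tv_j)}{v_i-v_j}
&=-\frac1{v_j}\,\frac{(qv_i/u_j)_\infty}{(qv_i/tu_j)_\infty}
\doteq q^{-\ta_j}\ba_{ij},\\
\frac{(tu_i/v_j)_{\ta_j}}{(u_i/v_j)_{\ta_j}}&=t^{\ta_j}\ba_{ji}.
\end{align*}
By \eqref{rules} again, the other factors on the left-hand side combine
into
\begin{align*}
\frac{(q)_{r-|\ta|}}{(t)_{r-|\ta|}}\,
\frac{(q^{-r})_{|\ta|}}{(q^{1-r}/t)_{|\ta|}}\,
\frac{q^{|\ta|}}{\prod_{i\in I}v_i}&\doteq(t/q)^{|\ta|},\\
\frac{(u_i/tu_0)_{\ta_i}}{(qu_i/t^2u_0)_{\ta_i}}\,f(v_i/t^2u_0)
&=f(u_i/t^2u_0)&&(i<k),\\
\frac{(tu_i/u_0)_{\ta_i}}{(qu_i/u_0)_{\ta_i}}\,f(u_0/tv_i)
&=(t/q)^{\ta_i}f(u_0/tu_i)&&(i>k+1).
\end{align*}
Thus each $\ba_{is}$, with $i\in I$ and $s\in J$, occurs once. The factor
$(t/q)^{\ta_i}$ occurs once for each $s<i$ in $I$, once in
$(t/q)^{|\ta|}$, and once more if $k<i$. This makes $m_i$ times in all.
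\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The weight $\la(\ta)$ is dominant exactly when $\nu=\mu+\ta$ is a
partition. Suppose that $\nu_{j-1}<\nu_j$ for some $j$. Then $j\in I$,
and either $j-1\in I$ or $j=k+2$. Accordingly $c_\ta$ contains the
factor
\[(qv_{j-1}/tv_j)_{\ta_j}=(q^{1+\nu_{j-1}-\nu_j})_{\ta_j}
\qquad\text{or}\qquad
(tu_j/u_0)_{\ta_j}=(q^{\mu_j-\nu_{j-1}})_{\ta_j}.\]
Both vanish, because $\mu_j\le\nu_{j-1}<\mu_j+\ta_j$. Hence $C_\ta=0$.

It is now enough to prove
\begin{equation}\label{gl}
\cP_\si=\sum_{\ta}C_\ta\,\cP_{(r-|\ta|)}\,\cP_{\mu+\ta},
\end{equation}
summed over the $\ta$ with $|\ta|\le r$ and $\mu+\ta$ a partition. By
Theorem~\ref{pieri} the right-hand side is
$\sum_{|\ka|=|\si|}S_\ka\cP_\ka$, with
\[S_\ka=\sum_{\ta\in\Theta}\frac{(q)_{r-|\ta|}}{(t)_{r-|\ta|}}\,
C_\ta\,\varphi_{\ka/\nu}.\]
The sum runs over the whole set $\Theta$ of Lemma~\ref{lemG}, because
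$\ka\succ\nu$ already implies that $\nu$ is a partition and that
$r-|\ta|=|\ka|-|\nu|\ge0$. We may assume that $\Theta$ is not empty.

\smallskip
\emph{The case $\ka\ne\si$.} Put $h_i=G_iH_i$. For each $i\in I$ define
a linear form on polynomials by
\[L_i(p)=\sum_{a=a_i}^{b_i}h_i(a)
\Big(p(q^au_i)-R_i(a)\,p(q^au_i/t)\Big).\]
We insert \eqref{entry} and Lemmas~\ref{lemG} and~\ref{lemH} in $S_\ka$.
Row $i$ of the determinant depends only on $\ta_i$, and $\Theta$ is a
box. By linearity in each row, $S_\ka$ is therefore a multiple of
\begin{equation}\label{det}
\det_{i\in I,\ 1\le j\le n-1}\big[L_i(z^{n-j})\big].
\end{equation}

Every term of $L_i(U)$ is zero, by the definition of $R_i(a)$ if
$a\ge1$, and because $U(u_i)=0$ if $a=0$.

Next, multiplying \eqref{recG} by \eqref{recH}, we get
\[h_i(a)\,R_i(a)\,W(q^au_i/t)=h_i(a-1)\,W(q^{a-1}u_i)
\qquad(a_i<a\le b_i).\]
So $L_i(W)$ telescopes:
\[L_i(W)=h_i(b_i)\,W(q^{b_i}u_i)-h_i(a_i)\,R_i(a_i)\,W(q^{a_i}u_i/t).\]
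The first term is zero since $q^{b_i}u_i=w_i$. If $a_i=0$, the second
term is zero since $R_i(0)=0$. If $a_i>0$, it is zero since
$q^{a_i}u_i/t=w_{i+1}$ and $i+1\in J$. Thus $L_i(W-U)=0$ for all
$i\in I$.

Now $U$ and $W$ have degree $n$ and constant term $1$. Their leading
coefficients are also equal, because $|\ka|=|\si|$ and
$\ka_{k+1}=\si_{k+1}$ give $\prod_{s\in J}w_s=\prod_{s\in J}u_s$. Hence
$W-U$ is a linear combination of $z,\ldots,z^{n-1}$. It is not zero:
comparing powers of $t$ in the roots, $W=U$ would give $w_s=u_s$ for all
$s\in J$, that is $\ka=\si$. The columns of \eqref{det} are therefore
linearly dependent, and $S_\ka=0$.

\smallskip
\emph{The case $\ka=\si$.} Here $\Theta=\{0\}$. The determinant in
\eqref{defC} equals $\Delta(v)$, so that $C_0=c_0$. In \eqref{phi} we
have $v_j=w_j$ for $j\ne k$, and only the factors with $j=k$ remain. By
\eqref{rules},
\begin{align*}
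\varphi_{\si/\mu}&=\frac{f(1)}{f(q^r)}\prod_{i<k}
\frac{f(tu_i)}{f(q^rtu_i)}\,\frac{f(q^ru_i)}{f(u_i)}\\
&=\frac{(t)_r}{(q)_r}\prod_{i<k}
\frac{(t^2u_i)_r}{(qtu_i)_r}\,\frac{(qu_i)_r}{(tu_i)_r}
=\frac{(t)_r}{(q)_r}\,\frac1{c_0}.
\end{align*}
Hence $S_\si=1$, which completes the proof of \eqref{gl}.
\end{proof}

\section{Examples}
\label{secex}

\subsection{The root system $A_2$}

The set $I$ has one element, which is $3$ for $k=1$ and $1$ for $k=2$.
The polynomial $W-U$ is a multiple of $z$, so each $S_\ka$ with
$\ka\ne\si$ is itself a telescoping sum. For $k=2$ this proves the
formula of Jing and J\'ozefiak, and for $k=1$ a formula of Perelomov,
Ragoucy and Zaugg. Both are written out in~\cite[Section~5.1]{LS2}.

For instance, let $k=1$ and $\la=\om_1+\om_2$. Then $u_0=q^{-1}t^{-2}$
and $u_3=q^{-2}t^{-3}$, and Theorem~\ref{main} gives
\[P_{\om_1+\om_2}=P_{\om_1}P_{\om_2}
-\frac{(1-q)(1-t^3)}{(1-t)(1-qt^2)}.\]

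\subsection{The root system $A_3$}

The determinant \eqref{det} has order two. For each of $k=1,2,3$ the
relation between its columns is
\[\Big(\sum_{s\in J}\frac1{w_s}-\sum_{s\in J}\frac1{u_s}\Big)L_i(z)=
\Big(\sum_{s\in J}w_s-\sum_{s\in J}u_s\Big)\,
\frac{L_i(z^2)}{\prod_{s\in J}u_s}\qquad(i\in I).\]
The determinant in $C_\ta$ never has to be expanded.

\section{Final remark}
\label{secfin}

We have proved \eqref{gl} for independent variables
$x_1,\ldots,x_{n+1}$. It holds in infinitely many variables as soon as
the Pieri expansion of its right-hand side involves no partition of
length greater than $n+1$.

This is the case for $k=n$, where $\mu+\ta$ has length at most $n-1$. Up
to normalization, we then obtain the recurrence of~\cite{LS1,La2} for
symmetric functions. It is also the case for any $k$ when
$n+1\ge|\si|$, which can be arranged by appending zeros to $\si$. Every
Macdonald symmetric function $\cP_\si$ is thus an explicit combination
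of products $\cP_{(d)}\cP_\nu$ with $\nu_k=\nu_{k+1}$, provided that
$\nu$ is allowed to have more non-zero parts than $\si$.

\end{document}
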